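\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{Network-Caching with a Competitive Ratio\\ Polylogarithmic in the Cache Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bipartite caching network, a request is a hit if some cache adjacent to the user holds the file. The regret theory of this model usually treats downloads as free and compares a policy with one fixed configuration. We charge for every miss and every download, and compare with the best offline schedule, which may change the caches at any time. For $m$ caches of capacity $C$, the best known competitive ratio for general networks is $O(mC\log (mC))$, whereas a single cache admits $O(\log C)$. We prove that every network has a randomized uncoded policy with competitive ratio $O(m^3\log^7(2mC))$. It uses no extra storage, and the ratio does not depend on the number of users, the library size, or the horizon. We also prove a lower bound of $\Omega(m^2/\log^3 m+\log C)$ for $C\geq m^5$, where the previous bound was linear in $m$. Hence, for large caches, the optimal ratio is polynomial in $m$ and $\log C$. Against a fixed configuration, we obtain regret $\tilde O(m\sqrt{CT})$ over $T$ slots with all downloads included. The main tool is a \emph{coordination lemma}: a short message suffices to make an unknown set of files reproduce a prescribed load on the caches exactly.
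\end{abstract}

\section{Introduction and Related work}

A single cache is well understood under both standard benchmarks. Against the optimal offline policy, the best competitive ratio for capacity $C$ is $C$ for deterministic policies \cite{ST} and $\Theta(\log C)$ for randomized ones \cite{Fiat}. Against the best fixed configuration, the regret is $\tilde\Theta(\sqrt{CT})$ \cite{Paschos,BBS}, even when downloads are charged \cite{MS}. A content distribution network, however, has many caches with overlapping sets of users \cite{Femto}. A policy must then decide where to keep each file and how often to replicate it.

Paschos et al.\ \cite{Paschos} and Bhattacharjee, Banerjee and Sinha \cite{BBS} studied such networks under adversarial requests. The paper \cite{BBS}, which is our starting point, asks for the performance limit of all online policies, whatever their computational complexity. It proves regret bounds in which downloads are free, and it leaves open the design of uncoded policies that account for them. Later work gave uncoded network policies with sublinear regret or approximate regret \cite{LeadCache,Mhaisen}. The benchmark there is still a fixed configuration, and the download bound of \cite{LeadCache} needs a stochastic assumption.

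The comparison with the offline optimum is an instance of the \emph{slot-heterogeneous paging} problem of Chrobak et al.\ \cite{Chrobak}, which reduces to generalized $k$-server on uniform metrics. Here $k=mC$ is the total storage. The randomized ratio for the latter problem was improved from $O(k^3\log k)$ \cite{BEKN} to $O(k^2\log k)$ \cite{BJS}, and Hwang \cite{Hwang} recently showed that it is $\Theta(k\log k)$. So this reduction cannot give a ratio sublinear in $C$. Ratios polylogarithmic in $C$ are known when the users' neighborhoods form a laminar family \cite{Chrobak}, when each file is always requested with the same set of locations \cite{BCN}, and for fractional solutions with extra storage \cite{BBLS}. For general networks we know of no $o(C)$ bound, even with $m$ fixed. The known lower bounds are $\Omega(\log C)$ \cite{Fiat} and, for unit caches, $\Omega(m)$ \cite{Chrobak}.

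\medskip\noindent
This leaves two questions.\\
\textbf{Question 1.} Does the exponential benefit of randomization for a single cache survive in every network?\\
\textbf{Question 2.} How much does the interaction among $m$ large caches add to the competitive ratio?

\paragraph{Our contributions:} We answer Question 1 affirmatively, and we answer Question 2 up to a factor of $m$ and logarithmic factors.

\paragraph{(1) A polylogarithmic ratio for every network:} Theorem \ref{thm:main}, our main result, gives competitive ratio $O(m^3\log^7(2mC))$. This improves the dependence on $C$ exponentially.

\paragraph{(2) A nearly quadratic lower bound:} Theorem \ref{thm:lower} gives a lower bound of $\Omega(m^2/\log^3m)$ once $C\geq m^5$. Unit caches admit ratio $O(m\log m)$ \cite{Hwang}. Thus larger caches make the problem harder by almost a factor of $m$, and the natural guess $O(m\log (mC))$ is false.

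\paragraph{(3) Regret with download costs:} Theorem \ref{thm:static} gives an uncoded policy for every network whose regret, downloads included, is $\tilde O(m\sqrt{CT})$. Its dependence on $C$ and $T$ matches the lower bound of \cite{BBS} up to logarithmic factors.

\paragraph{(4) Proof techniques:} Files interact only through the loads they put on the caches, and a load vector has only $m\log_2(C+1)$ bits. Lemma \ref{lem:coord} exploits this even when the relevant set of files is unknown, by connecting it to sample compression for partial concept classes \cite{AHHM}. The lower bound encodes a locally decodable code in the cache contents.

\medskip
These are results about fundamental limits. Our policies do not run in polynomial time.

\section{Caching against a Fixed Configuration}

\subsection{System Model}
There are $m$ caches of capacity $C$ and a library of $N\geq2$ files. We write $k=mC$. Each user is adjacent to a nonempty set $S\subseteq[m]$ of caches, and the network is otherwise arbitrary. As in \cite{Paschos} and in the paging literature, one request arrives per slot. (The model of \cite{BBS} also allows simultaneous requests.) A request is a pair $(f,S)$, where $f$ is a file and $S$ is the neighborhood of the user.

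The \emph{state} of a file is the vector in $\Omega=\{0,1\}^m$ that indicates which caches hold it. A \emph{configuration} $y=(y_f)_f$ assigns a state to each file. It is \emph{feasible} if its \emph{load} $\sum_fy_f$ is at most $C$ in every coordinate. A state of $f$ \emph{serves} $(f,S)$ if it has a one in $S$, and otherwise \emph{fails} it. This is uncoded caching of inelastic contents in the terminology of \cite{BBS}. We write $d(y,y')$ for the number of files whose states differ in $y$ and $y'$.

\subsection{Cost, Regret and Competitive Ratio}
The caches start empty, $y_0=0$. A policy chooses a feasible $y_t$ before seeing request $t$. Its cost is the number of misses plus the number of downloads:
\[
\cost=\sum_{t=1}^T\Big(\mathbf 1[y_t\text{ fails request }t]+\|(y_t-y_{t-1})^+\|_1\Big).
\]
The request sequence is fixed in advance, and for a randomized policy $\cost$ denotes the expected cost. The \emph{regret} is $\cost$ minus the least number of misses of a fixed feasible configuration. Let $\OPT$ be the least cost of any \emph{schedule}, that is, any sequence of feasible configurations. A policy is \emph{$\rho$-competitive} if $\cost\leq\rho\,\OPT+\beta$ for a constant $\beta$ that does not depend on the requests.

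A miss can be replaced by two downloads: swap the file in, and then restore the evicted one. Hence there is a miss-free schedule with at most $2\,\OPT$ downloads. In the classical paging model, every missed file must be fetched at once. The same swap turns our policies into classical ones, and a classical policy makes at least one download per miss. So competitive ratios in the two models agree up to constant factors.

\subsection{Combining policies}
We use the following form of a result of Blum and Burch \cite{BB}. It allows some slots, announced beforehand, to be \emph{free}: downloads in those slots are not charged.

\begin{framed}
\begin{lemma}[Combining]\label{lem:combine}
Let $(A_a)$ be countably many randomized policies with weights $\lambda_a>0$, $\sum_a\lambda_a\leq1$, and let $\Delta\geq1$. Suppose that in each slot $t$ that is not free, at most $\Delta$ downloads lead from any configuration these policies can hold at $t-1$ to any they can hold at $t$. For every $\varepsilon\in(0,1]$ there is a policy that always holds the configuration of some $A_a$ and satisfies
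\[
\cost\leq(1+\varepsilon)\,\cost(A_a)+\frac{6\Delta}{\varepsilon}\ln\frac1{\lambda_a}\qquad\text{for all }a.
\]
\end{lemma}
\end{framed}
A proof is included in Section \ref{pf:combine}.

\subsection{Achievability}
Applying Lemma \ref{lem:combine} to all fixed configurations gives regret $O(mC\sqrt{T\log N})$, which is linear in $C$. The next theorem restores the optimal dependence on $C$.

\begin{framed}
\begin{theorem}[Regret with download costs]\label{thm:static}
For every network and horizon $T$, there is an uncoded policy with regret $O\big(m\log N\sqrt{CT\log(2C)}\big)$.
\end{theorem}
\end{framed}
\paragraph{Proof outline:} Arrange the files in a binary tree. Each node learns how to divide its share of the caches between its two children, in the spirit of the allocation recursion of \cite{CMP}. A node has at most $(C+1)^m$ choices, and changing the choice costs at most the node's own share. See Section \ref{pf:static}.

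\medskip
A user adjacent to all caches sees one cache of capacity $mC$. For that network and $N\geq2mC$, the single-cache bound of \cite{BBS} gives regret $\Omega(\sqrt{mCT})$ for large $T$, even with free downloads.

\section{Caching against the Offline Optimum}

\subsection{A coordination lemma}
An offline schedule can change its division of the caches at the price of one download, so we cannot afford to learn that division again after each change. We need a description of a good configuration that stays useful when an unknown set of files moves. The next lemma provides one. Its essential feature is that the family $\mathcal H$ does not depend on the set $Y$.

\begin{framed}
\begin{lemma}[Coordination]\label{lem:coord}
Let $\mathcal X$ be a finite set of points, $\mathcal L$ a finite set of labels, and $n\geq2$. Each point $p$ has a nonempty set of permitted labels $l\in\mathcal L$, each with a vector $v(p,l)\in\{0,1\}^{m+1}$. Labelings use only permitted labels. There is a family $\mathcal H$ of labelings of $\mathcal X$ with
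\[
\log|\mathcal H|=O\big(m\log^2n\cdot\log(2|\mathcal X||\mathcal L|)\big)
\]
such that, for every set $Y$ of at most $n$ points and every labeling $u$ of $Y$, some $h\in\mathcal H$ satisfies
\[
\sum_{p\in Y}v(p,h(p))=\sum_{p\in Y}v(p,u(p)).
\]
\end{lemma}
\end{framed}
\paragraph{Proof outline:} Replace $u$ by the lexicographically first labeling with the same sum. Such labelings have few restrictions to any given subset. They can therefore be compressed by the method of Alon, Hanneke, Holzman and Moran \cite{AHHM}, with the minimax step of Moran and Yehudayoff \cite{MY}. The index of $h$ acts like the broadcast price signal of \cite{Cummings}, but meets the load constraints exactly. See Section \ref{pf:coord}.

\subsection{Achievability for Caching Networks}

\begin{framed}
\begin{theorem}[Competitive ratio of every network]\label{thm:main}
Let $\ell=\lceil\log_2(2mC)\rceil$. For every network there is a randomized uncoded policy such that, on every request sequence,
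\[
\cost\leq O\big(m^2(m+\ell)\,\ell^6\big)\cdot(\OPT+mC).
\]
The implied constant is absolute.
\end{theorem}
\end{framed}
\paragraph{Proof outline:} The policy has $O(\ell)$ levels. Each level is given a configuration, its \emph{center}, and the promise that a good schedule stays within $D$ files of it. From $\tilde O(m^2)$ bits of advice it produces a center of radius $D/2$ for the next level. The new center need not be close to the offline schedule itself. It is close to another schedule with the same load.

To find that schedule, the level samples candidate states for each file from a distribution that it learns over time. Lemma \ref{lem:coord} yields a dichotomy. Either the samples can replace most of the unknown offline states, or a short piece of advice greatly improves the distribution. On average, a level therefore needs new advice only once per $\tilde\Omega(D)$ offline downloads. Lemma \ref{lem:combine} removes the advice at a price of $\tilde O(mD)$ per bit. See Sections \ref{pf:refine}--\ref{pf:main}.

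\paragraph{Remark:} As for a single cache \cite{DM}, one policy can have both guarantees. Apply Lemma \ref{lem:combine} with $\Delta=k$ and $\varepsilon=\min\{1/2,\sqrt{k/T}\}$, giving weight $1-\varepsilon$ to the policy of Theorem \ref{thm:main} and weight $\varepsilon$ to that of Theorem \ref{thm:static}. The result satisfies Theorem \ref{thm:main}, and satisfies Theorem \ref{thm:static} with an additional $O(k+\sqrt{kT}\log T)$.

\subsection{Converse for Caching Networks}

\begin{framed}
\begin{theorem}[Lower bound]\label{thm:lower}
Let $m$ be sufficiently large, $C\geq m^5$ and $N>2C$. In the network with one user for each nonempty set of caches, every randomized policy has competitive ratio
\[
\Omega\big(m^2/\log^3m+\log C\big).
\]
\end{theorem}
\end{framed}
\paragraph{Proof outline:} Each file encodes a symbol, and changing a symbol takes $\Omega(m)$ downloads. The caches are kept exactly full, so that symbols can change only in groups of $\Omega(m/\log m)$. The offline schedule holds a random Reed--Muller codeword. The adversary repeatedly enforces local checks, each of which costs that schedule $O(\log^2m)$ downloads. The online policy must either repair a constant fraction of the checks one by one, or repeatedly rewrite a large part of its word. See Section \ref{pf:lower}.

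\paragraph{Tightness:} For $C\geq m^5$, Theorems \ref{thm:main} and \ref{thm:lower} show that the optimal ratio in the worst network is $(m\log C)^{\Theta(1)}$. Up to powers of $\log C$, it lies between $m^2$ and $m^3$.

\section{Conclusion and future work}
Every caching network can follow the offline optimum within a factor that is polynomial in the number of caches and polylogarithmic in their size. Both kinds of dependence are necessary. Three problems remain open.
(1) We have not determined the exponent of $m$. The three factors of $m$ in our upper bound come from the dimension of a load vector, the cost of changing one file's state, and the number of bits needed to name a state in Lemma \ref{lem:coord}. Our lower bound uses only the first two.
(2) For fixed $m$, is the ratio $O(\log C)$?
(3) Optimal placement is NP-hard in general \cite{Femto}, but a polynomial-time version of Theorem \ref{thm:main} may exist for fixed $m$.

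\section{Proof of the results}

\subsection{Proof of Lemma \ref{lem:combine}}\label{pf:combine}
Let $c_t(a)\leq2\Delta$ be the expected cost of $A_a$ in slot $t$, and put $\eta=\varepsilon/(3\Delta)$. Define the distributions $p_t(a)\propto\lambda_a\exp(-\eta\sum_{s<t}c_s(a))$, and let $\mu_t=\sum_ap_t(a)c_t(a)$. Since $e^{-x}\leq1-x+x^2/2$ for $x\geq0$, slot $t$ multiplies the total weight by at most $1-\eta(1-\eta\Delta)\mu_t$. Comparing the final total with the weight of $a$ gives
\[
(1-\eta\Delta)\sum_t\mu_t\leq\cost(A_a)+\eta^{-1}\ln(1/\lambda_a).
\]
Also $p_{t+1}(a)\geq p_t(a)(1-\eta c_t(a))$, so $p_t$ and $p_{t+1}$ are within total variation distance $\eta\mu_t$. Using independent randomness, we can thus maintain an index $a_t\sim p_t$ with $\Prob(a_{t+1}\neq a_t)\leq\eta\mu_t$. Following $A_{a_t}$ costs at most $(1+\eta\Delta)\sum_t\mu_t$. The lemma follows from $(1+\varepsilon/3)/(1-\varepsilon/3)\leq1+\varepsilon\leq2$. \done

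\subsection{Proof of Theorem \ref{thm:static}}\label{pf:static}
Put the files at the leaves of a binary tree of height $H=\lceil\log_2N\rceil$. Let $M=m\ln(C+1)$ and $\varepsilon=\sqrt{kM/T}$. If $\varepsilon H>1$, keeping the caches empty has regret at most $T\leq H\sqrt{kMT}$. So assume $\varepsilon H\leq1$.

For each node and each budget $c\in\{0,\dots,C\}^m$ we define a policy that stores only the files below the node, keeps their load at most $c$, and is charged only for those files. If $c=0$, it stores nothing. At a leaf, it keeps the file in every cache $i$ with $c_i\geq1$. At an internal node, each split $c=c'+c''$ gives a policy that runs the two children with budgets $c'$ and $c''$. We combine these at most $e^M$ policies by Lemma \ref{lem:combine}, with equal weights and $\Delta=\|c\|_1$.

Suppose that some fixed placement of the node's files has load at most $c$ and makes $q$ misses. We claim that, at a node of height at most $i$,
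\[
\cost\leq(1+\varepsilon)^i\big(q+\|c\|_1(1+6iM/\varepsilon)\big).
\]
This is clear at a leaf and for $c=0$. For the induction step, let $c'$ be the load of that placement on the left subtree. Both $q$ and $\|c\|_1$ add over the children, and Lemma \ref{lem:combine} gives the claim. At the root, $(1+\varepsilon)^H\leq1+2\varepsilon H\leq3$ and $q\leq T$. The regret is therefore at most $2\varepsilon HT+3k(1+6HM/\varepsilon)=O(H\sqrt{kMT})$. \done

\subsection{Proof of Lemma \ref{lem:coord}}\label{pf:coord}
Order the points and the labels. Call a labeling of a set of points \emph{canonical} if it is lexicographically first among the labelings of that set with the same vector sum. A restriction of a canonical labeling is canonical, because an improvement of the restriction would improve the whole. A set of at most $n$ points has at most $2^M$ canonical labelings, where $M=\lceil(m+1)\log_2(n+1)\rceil$.

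Let $s=4M$. A \emph{predictor} is specified by an index $i\in[s]$, points $p_j$ for $j\in[s]\setminus\{i\}$, and labels for $p_1,\dots,p_{i-1}$. Given a point $p$, it sets $p_i=p$ and considers the canonical labelings of $\{p_1,\dots,p_s\}$ that agree with the given labels. It outputs their most frequent label at $p$, or any permitted label if there are none. Ties are broken in a fixed way. There are at most $s(|\mathcal X||\mathcal L|)^s$ predictors. Let $\mathcal H$ consist of all plurality votes of $\lceil8\ln(2n)\rceil$ predictors. It has the stated size.

Now fix $Y$ and $u$. We may assume that $u$ is canonical, and we show that some $h\in\mathcal H$ extends it. Take any $p_1,\dots,p_s\in Y$ with their labels under $u$, and for $i=1,\dots,s$ evaluate the corresponding predictor at $p_i$. Each error at least halves the set of canonical labelings that agree with $u$ so far. That set always contains the restriction of $u$, so there are at most $M$ errors.

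Draw the $p_j$ independently from any distribution on $Y$, and draw $i$ uniformly. Averaging shows that some predictor errs with probability at most $1/4$ under that distribution. By the minimax theorem, some distribution over predictors errs with probability at most $1/4$ at every point of $Y$. Draw $\lceil8\ln(2n)\rceil$ predictors from it. By Hoeffding's inequality, at least half of them err at a given point with probability at most $1/(2n)$. Hence some vote is correct on all of $Y$. \done

\subsection{Halving the radius}\label{pf:refine}
In this subsection and the next, the library is $[n]$ with $n=2k$, so that $\ell=\lceil\log_2n\rceil$. Section \ref{pf:main} removes this restriction.

A \emph{profile} is a triple $(y,B,Q)$ consisting of a feasible configuration $y$, a set $B$ of files, and sets $Q_f\subseteq\Omega$, such that $y_f\notin Q_f$ for $f\notin B$. A miss-free schedule gives a profile to each nonempty interval of requests: $y$ is its configuration at the first request, $B$ is the set of files whose state changes within the interval, and $Q_f$ is the set of states that fail some request for $f$ in the interval.

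A \emph{guide} $(z,P)$ consists of a feasible configuration $z$, the \emph{center}, and a \emph{pool} $P_f\subseteq\Omega$ for each file. A \emph{$D$-certificate} for a guide and a profile is a set $F\subseteq[n]\setminus B$ together with states $w_f\in P_f\setminus Q_f$ for $f\in F$, such that
\[
\sum_{f\in F}w_f=\sum_{f\in F}y_f
\]
and at most $D$ files are \emph{exceptional}, meaning that $f\notin F$ or $w_f\neq z_f$. Holding $w$ on $F$ and following the schedule off $F$ then serves the whole interval, is feasible, and stays within distance $D$ of $z$.

\begin{framed}
\begin{lemma}[Refine or learn]\label{lem:refine}
There is an integer $b=O(m(m+\ell)\ell^2)$ with the following property. Let $D\geq b$ and $0<r\leq D/2^{20}$. For every guide $(z,P)$ and product distribution $\pi=\prod_f\pi_f$ on $\Omega^n$, there is a menu of at most $2^b$ items. Each item is either a product distribution or a guide $(z',P')$ with $d(z,z')\leq2D$, $P'_f=P_f\cup R_f$ and $|R_f|\leq1024$. Suppose that a profile has a $D$-certificate for $(z,P)$ and satisfies
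\begin{equation}\label{eq:short}
|B|\leq r,\qquad\sum_f\pi_f(Q_f)\leq5r,\qquad|\{f:P_f\cap Q_f\neq\emptyset\}|\leq D/16.
\end{equation}
Then the menu contains at least one of the following:
\begin{enumerate}
\item[(a)] a distribution $\pi'$ with $\pi'(y)\geq e^r\pi(y)$;
\item[(b)] a guide that has a $(D/2)$-certificate for this profile and satisfies $\sum_f|R_f\cap Q_f|\leq2^{16}r$.
\end{enumerate}
\end{lemma}
\end{framed}

\paragraph{Step 1: The distributions on the menu.}
Let $L=1024$. Apply Lemma \ref{lem:coord} to the points $(f,\xi)$ with $f\in[n]$ and $\xi\in\Omega^L$. A label $l\in[L]$ selects the state $\xi_l$ and has vector $(\xi_l,1)$. The label $0$ is permitted if and only if $z_f\in P_f$; it selects $z_f$ and has vector $(z_f,0)$. We obtain a family $\mathcal H$ with $\log|\mathcal H|=O(m(m+\ell)\ell^2)$. We require $b\geq16\ln(20|\mathcal H|)$.

Independently for each file, draw a list $\xi^f\sim\pi_f^{\otimes L}$ and a uniform position $i_f\in[L]$. Write $\xi^f[x]$ for this list with entry $i_f$ replaced by $x$. (Hiding a solution in a random sample is an idea familiar from work on thresholds \cite{FKNP}.) For $h\in\mathcal H$ define
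\[
g^h_f(x)=\Prob\big(h(f,\xi^f[x])=i_f\big),\qquad q^h_f=\Prob\big(h(f,\xi^f)\neq0\big).
\]
If $x\sim\pi_f$, then $\xi^f[x]$ has the law of $\xi^f$ and is independent of $i_f$. Hence $\E_{x\sim\pi_f}g^h_f(x)=q^h_f/L$, and
\[
\pi^h_f(x)=\pi_f(x)\,\frac{1+g^h_f(x)}{1+q^h_f/L}
\]
defines a product distribution $\pi^h$. We put every $\pi^h$ on the menu.

\paragraph{Step 2: Fixing the samples.}
Let $R_f$ be the set of entries of $\xi^f$. Consider a pair $(y,Q)$ with $\sum_f\pi_f(Q_f)\leq5r$. Call an outcome $(\xi^f,i_f)_f$ \emph{typical} for this pair if $\sum_f|R_f\cap Q_f|\leq50Lr$ and, for all $h\in\mathcal H$,
\begin{align}
|\{f:h(f,\xi^f[y_f])=i_f\}|&\leq2\sum_fg^h_f(y_f)+D/16,\label{eq:planted}\\
|\{f:h(f,\xi^f)\neq0\}|&\geq\frac12\sum_fq^h_f-D/16.\label{eq:unplanted}
\end{align}
The first condition fails with probability at most $1/10$, by Markov's inequality. A sum $W$ of independent indicators satisfies $\E e^{W}\leq e^{2\E W}$ and $\E e^{-W}\leq e^{-\E W/2}$. So each of \eqref{eq:planted} and \eqref{eq:unplanted} fails for some $h$ with probability at most $|\mathcal H|e^{-D/16}\leq1/20$. An outcome is thus typical with probability more than $1/2$.

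There are at most $2^{nm+n2^m}$ pairs $(y,Q)$. By a union bound, we can fix a list of $nm+n2^m+1$ outcomes that contains a typical one for each pair.

\paragraph{Step 3: The guides on the menu.}
For each listed outcome put $P'_f=P_f\cup R_f$. Apply Lemma \ref{lem:coord} again. The points are now the files with $P'_f\neq\emptyset$, and the permitted labels are the states $x\in P'_f$, with vectors $(x,\mathbf 1[x\neq z_f])$. Call the resulting family $\mathcal H'$. View each $h'\in\mathcal H'$ as a configuration by giving the state $0$ to files with an empty pool. Let $z'$ be a feasible configuration nearest to $h'$ in the distance $d$. We put $(z',P')$ on the menu if $d(z,z')\leq2D$. The logarithm of the size of the menu is $O(m(m+\ell)\ell^2)$, which fixes $b$.

\paragraph{Step 4: The dichotomy.}
Fix a profile as in the lemma, a $D$-certificate $(F,w)$, and a typical listed outcome. Let
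\[
X=B\cup\{f:P'_f\cap Q_f\neq\emptyset\},\qquad A=[n]\setminus(F\cup X),\qquad Z=\{f\in F\setminus X:w_f=z_f\}.
\]
Then $|X|\leq r+D/16+50Lr\leq D/8$, $|A|\leq D$, and $|[n]\setminus Z|\leq9D/8$.

Consider the points $(f,\xi^f[y_f])$ for $f\in A$, labeled $i_f$, together with the points $(f,\xi^f)$ for $f\in Z$, labeled $0$. Lemma \ref{lem:coord} gives $h\in\mathcal H$ with the same vector sum on these points. Let $w'_f$ be the state that $h$ selects at the point of $f\in A\cup Z$. Then
\begin{equation}\label{eq:sum}
\sum_{f\in A\cup Z}w'_f=\sum_{f\in A}y_f+\sum_{f\in Z}w_f,
\end{equation}
and $h$ uses exactly $|A|$ nonzero labels on these points. Let $A'=\{f\in A:h(f,\xi^f[y_f])=i_f\}$.

\medskip\noindent\textbf{Case I: $|A'|>D/8$.}
By \eqref{eq:planted}, $\sum_fg^h_f(y_f)\geq D/32$. The left side of \eqref{eq:unplanted} is at most $|A|+|[n]\setminus Z|\leq17D/8$, so $\sum_fq^h_f\leq5D$. Using $\ln(1+g)\geq g/2$ on $[0,1]$, we get
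\[
\pi^h(y)\geq\pi(y)\exp\Big(\frac D{64}-\frac{5D}{1024}\Big)\geq e^r\pi(y).
\]
This is (a).

\medskip\noindent\textbf{Case II: $|A'|\leq D/8$.}
Let $F'=F\cup(A\setminus A')$, and put $w'_f=w_f$ for $f\in F\setminus Z$. The set $F'$ avoids $B$, and its complement lies in $X\cup A'$, a set of at most $D/4$ files. For $f\in F'$ we have $w'_f\in P'_f\setminus Q_f$: a state selected by $h$ outside $A'$ lies in $P'_f$, and $P'_f$ avoids $Q_f$ when $f\notin X$. Since $w'_f=y_f$ on $A'$, Eqn.\ \eqref{eq:sum} gives $\sum_{F'}w'_f=\sum_{F'}y_f$. Moreover,
\[
|\{f\in F':w'_f\neq z_f\}|\leq|\{f\in F:w_f\neq z_f\}|+|A|\leq D.
\]

Choose $h'\in\mathcal H'$ with the same vector sum as $w'$ on $F'\setminus X$. Let $w''$ equal $h'$ on $F'\setminus X$ and $w'$ on $F'\cap X$. Again $w''_f\in P'_f\setminus Q_f$, the sum over $F'$ is unchanged, and $w''$ differs from $z$ on at most $D$ files of $F'$.

Let $\hat y$ equal $w''$ on $F'$ and $y$ elsewhere. It has the same load as $y$, so it is feasible. It agrees with $h'$ outside $X\cup A'$, so the center $z'$ obtained from $h'$ satisfies $d(z',h')\leq D/4$. Consequently all but $D/2$ files satisfy $f\in F'$ and $w''_f=h'(f)=z'_f$. Thus $(F',w'')$ is a $(D/2)$-certificate for $(z',P')$. Finally,
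\[
d(z',z)\leq d(z',\hat y)+d(\hat y,z)\leq D/2+(D+D/4)\leq2D,
\]
so this guide is on the menu. Since $50L\leq2^{16}$, this is (b). \done

\subsection{The hierarchy of policies}\label{pf:levels}
Let $D_0=\min\{n,\,16b+2^{26}\ell\}$ and $D_j=2^jD_0$. Let $J$ be the least index with $D_J\geq n$. Then $J\leq\ell$ and $D_J\leq2n$. If $J\geq1$, then $D_0=16b+2^{26}\ell$.

A \emph{stream} is a finite sequence of guides and requests that begins with a guide. The requests between a guide and the next guide, or the end of the stream, form its \emph{stretch}. A policy sees each guide when it arrives, and the first slot of each stretch is free. A \emph{casualty} of a guide $(z,P)$ is a pair $(f,x)$ such that $x\in P_f$ fails some request for $f$ in the stretch. Let $G$ be the number of guides and $U$ the total number of their casualties. The \emph{movement} of a schedule is $\sum_{t\geq1}\|y_t-y_{t-1}\|_1$.

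A stream is \emph{$(j,K)$-good} if all its pools have size at most $1024(J-j)$ and there is a miss-free schedule, with movement $V$, such that
\begin{itemize}
\item each guide with a nonempty stretch has a $D_j$-certificate for the profile of that stretch, and
\item the following bounds hold:
\begin{equation}\label{eq:good}
GD_j\leq66K,\qquad U\leq(2-j/\ell)K,\qquad2^{24}\ell\,(1+\ln(nm))\,V\leq K.
\end{equation}
\end{itemize}

\begin{framed}
\begin{lemma}[Guided caching]\label{lem:levels}
For $0\leq j\leq J$ there is a policy $\mathcal A_j$ that, on every stream, stays within distance $4D_j$ of the current center. For every $K$, its cost on $(j,K)$-good streams is at most $\Gamma_jK$, where $\Gamma_j=O(mD_0\ell^2)$.
\end{lemma}
\end{framed}

At each level we describe a policy that reads a finite binary advice string $a$. If the string runs out, is malformed, or would lead to a configuration that is infeasible or farther than $4D_j$ from the center, the policy holds the current center from then on. We let $\mathcal A_j$ combine these policies by Lemma \ref{lem:combine}, with $\lambda_a=2^{-2|a|-1}$ and $\Delta=8mD_j$. The distance claim is then automatic. For the cost, it suffices to exhibit one good string, which may depend on the entire stream. So fix a good stream and its schedule $(y_t)$.

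\paragraph{Level $0$.}
For a nonempty stretch with certificate $(F,w)$, let $\hat y_t$ equal $w$ on $F$ and $y_t$ elsewhere. At the start of the stretch, the advice lists the bits of $y_t$ that have changed since the start of the previous nonempty stretch (or since $y_0$). It also lists the exceptional files, giving for each either the instruction to use $y_t$ or the position of $w_f$ in the pool. The policy can now move to $\hat y_t$ for free.

View each cache as $C$ cells. At the start of the stretch, arrange the copies of $\hat y_t$ as the policy does, and let each copy stay in its cell until $\hat y_t$ evicts it. After a miss on $(f,S)$, the advice names a cell in a cache of $S$ where $\hat y_t$ holds $f$, and the policy overwrites that cell with $f$.

Count the cells in which $\hat y_t$ holds a file that the policy does not hold there. Each miss lowers this count by one, and each download of $\hat y_t$ raises it by at most one. So there are at most $V$ misses in total, and the cost is at most $2V$. Files of $F$ are never missed or overwritten, so the policy differs from the center only on exceptional files.

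Each item of advice takes $O(\ell)$ bits, so $|a|=O(\ell(V+GD_0))=O(\ell K)$. Lemma \ref{lem:combine} with $\varepsilon=1$ gives $\Gamma_0=O(mD_0\ell)$.

\paragraph{Level $j\geq1$: the policy.}
Put $D=D_j$, $r=D/(2^{24}\ell)\geq4$ and $\Lambda=\ell^2\Delta$. The policy builds an \emph{inner stream} and holds the configuration that $\mathcal A_{j-1}$ holds on it. It also keeps a product distribution $\pi$, initially concentrated on the empty configuration. A state in a pool $P_f$ of the current guide is \emph{live} if it has served all requests for $f$ since that guide arrived. Whenever a request is due and no round is open, the policy opens a round.

\begin{framed}
\noindent\textbf{One round at level $j$}
\begin{enumerate}
\item Smooth $\pi$ by flipping each of the $nm$ bits independently with probability $1/(nm+1)$. (This is a share step, as in \cite{HW}.)
\item Read $b$ bits to select an item from the menu of Lemma \ref{lem:refine} for $\pi$, the current center, and the pools of live states. If the item is a distribution, replace $\pi$ by it and end the round. If it is a guide, append it to the inner stream.
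\item Append the arriving requests to the inner stream. Let $Q_f$ be the set of states that have failed a request for $f$ in this round. Stop the round as soon as
\begin{enumerate}
\item[(S1)] a new guide arrives or the stream ends, or
\item[(S2)] $D/16$ files have lost a live state in this round, or
\item[(S3)] $\sum_f\pi_f(Q_f)\geq4r$.
\end{enumerate}
\item During step 3, cut the requests into \emph{slices}. A slice closes when the expected cost of $\mathcal A_{j-1}$ on it reaches $\Lambda$, or when the round stops. Then read one bit, which says whether to \emph{keep} or \emph{erase} the slice. Erasing deletes the slice from the inner stream and ends the round.
\item If the round was stopped by (S3) and no slice was erased, halve the weight of each state in $Q_f$ and renormalize, for every $\pi_f$.
\end{enumerate}
\end{framed}

After an erasure, $\mathcal A_{j-1}$ is simulated on the shortened stream with the same random bits. Slices are defined by expected costs, so the inner stream does not depend on those bits. Their purpose is to let the advice end a round without naming a time, which could take $\log T$ bits. The policy stays within distance $2D+4D_{j-1}=4D$ of the center.

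\paragraph{Choosing the advice.}
Consider a round that opens just before request $t_0$, after its smoothing step. Let $t_2$ be the last request it would contain if it selected a guide and erased nothing. This time does not depend on which guide is selected. Let $t_1\in[t_0,t_2]$ be maximal subject to $\sum_{t_0<t\leq t_1}\|y_t-y_{t-1}\|_1\leq r$.

Each request concerns one file, so the stopping rules ensure that the profile of $[t_0,t_1]$ satisfies \eqref{eq:short} for the pools that are live at the opening of the round. The certificate of the current stretch is also a $D$-certificate for this profile and these pools, since its states stay live throughout the stretch. We select an item satisfying (a) or (b) of Lemma \ref{lem:refine}. We keep each slice contained in $[t_0,t_1]$ and erase the first one that is not.

\paragraph{Counting the rounds.}
Let $\nu$ be the number of rounds. At most $G$ are stopped by (S1). At most $16U/D$ are stopped by (S2), since each accounts for at least $D/16$ new casualties. A round with an erasure contains request $t_1+1$, so the schedule moves by more than $r$ within it. There are at most $V/r$ such rounds.

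For the remaining rounds use the potential $\Psi=\ln(1/\pi(y_{t_0}))\geq0$. Before the first round we evaluate it at $y_0$, where it is zero. The smoothed distribution $\tilde\pi$ satisfies
\[
\tilde\pi(y')\geq e^{-1}(nm)^{-\|y-y'\|_1}\pi(y)\qquad\text{for all }y,y'.
\]
So the openings of all rounds together raise $\Psi$ by at most $\nu+V\ln(nm)$. A round that selects a distribution lowers $\Psi$ by at least $r$. A round stopped by (S3) with no erasure has $t_1=t_2$, and step 5 lowers $\Psi$ by at least $\frac12\sum_f\pi_f(Q_f)-|B|\ln2\geq r$. Therefore
\[
\nu\leq G+\frac{16U}D+\frac Vr+\frac{\nu+V\ln(nm)}r.
\]
The same count applies to every initial sequence of rounds, so $\nu$ is finite. Since $r\geq4$, Eqn.\ \eqref{eq:good} gives
\begin{equation}\label{eq:rounds}
\nu D\leq\tfrac43(66+32+1)K=132K.
\end{equation}

\paragraph{The final inner stream is $(j-1,K)$-good.}
Restrict the schedule to the kept requests. This does not increase its movement. Each inner stretch is a prefix of some $[t_0,t_1]$, so (b) supplies a $D_{j-1}$-certificate for it. Pool sizes grow by at most $1024$. There are at most $\nu$ inner guides, and $\nu D_{j-1}\leq66K$ by \eqref{eq:rounds}.

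An inner casualty is either a newly sampled state or a live state of the outer guide. In the second case it is an outer casualty, and it is not live in later rounds of that stretch. Hence the number of inner casualties is at most
\[
U+2^{16}r\nu\leq U+K/\ell\leq\big(2-(j-1)/\ell\big)K.
\]

\paragraph{The cost.}
When a kept request is served, the inner stream is a prefix of the final inner stream. So the charges of $\mathcal A_{j-1}$ on kept slices total at most $\Gamma_{j-1}K$. An erased slice costs at most $\Lambda+2\Delta$. The first move of a round is free for $\mathcal A_{j-1}$ and costs our policy at most $\Delta$. The policy with advice $a$ thus costs at most
\[
E=\Gamma_{j-1}K+\nu(\Lambda+3\Delta).
\]
All slices of a round except the last have cost at least $\Lambda$, so $|a|\leq\nu(b+1)+E/\Lambda$. By \eqref{eq:good} and \eqref{eq:rounds}, $(\nu+1)\Delta=O(mK)$. Lemma \ref{lem:combine} with $\varepsilon=1/\ell$ now gives
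\[
\cost(\mathcal A_j)\leq(1+1/\ell)E+6\Delta\ell(2|a|+1)\leq(1+13/\ell)\,\Gamma_{j-1}K+O\big(m\ell(\ell+b)\big)K.
\]
Since $J\leq\ell$ and $\ell+b\leq D_0$, this recurrence yields $\Gamma_j=O(mD_0\ell^2)$. \done

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
Split the requests into blocks, ending a block as soon as it contains $n=2k$ distinct files. In each block, run a fresh copy of $\mathcal A_J$ with a single guide, whose center and pools are empty. Identify file $i\in[n]$ with the $i$th distinct file of the block. The real policy stores a file only after its first request in the block, and from then on gives it the state prescribed by $\mathcal A_J$. Compared with $\cost(\mathcal A_J)$, this adds at most $n$ misses, and at most $k$ downloads for the free initial move.

Fix a miss-free schedule with at most $2\,\OPT$ downloads, and suppose that it makes $W$ of them in a given block. Restrict it to the files of that block and start it from empty caches. Its movement is then at most $2(W+k)$. Since $D_J\geq n$, the set $F=\emptyset$ is a $D_J$-certificate. Also $G=1$, $U=0$ and $D_J\leq4k$. So the block is $(J,K)$-good for some $K=O(\ell^2(W+k))$. By Lemma \ref{lem:levels}, it costs $O(mD_0\ell^4)(W+k)$.

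A complete block requests $2k$ files, of which the schedule holds at most $k$ before the block begins. Hence $W\geq k$ in every block but the last. Summing over the blocks and using $D_0=O(m(m+\ell)\ell^2)$ proves the theorem. \done

\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}
Requests from a user adjacent to one cache give ordinary paging, whose randomized ratio is $\Omega(\log C)$ \cite{Fiat}. We prove the other term. The notation below is local to this subsection. The device of repeating requests to confine a policy to well-separated configurations comes from \cite{BJS,Chrobak}.

Let $\mathcal U$ be a nonempty family of nonempty sets of caches. Consider the requests $(f,S)$ for all $S$ that meet every member of $\mathcal U$. A state of $f$ serves all of them if and only if it contains a member of $\mathcal U$. Indeed, if it contains no member, then its complement is such a set $S$. So the adversary can \emph{require} a file to occupy some member of any given family.

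\paragraph{Encoding words.}
Let $s=\lceil\log_2m\rceil$ and $\tau=\lceil2\log m/\log s\rceil$, and let $p\in[s^2,2s^2]$ be prime. Put $n=p^\tau$, $\kappa=s^\tau$ and $m'=\lfloor m/3\rfloor$. For large $m$,
\[
\kappa\geq m^2,\qquad m^4\leq n\leq m^5,\qquad\tau(s-1)\leq p-2,\qquad p^2\leq m/3.
\]
We use $2m'$ \emph{data caches}, and $p(p-1)$ \emph{test caches} indexed by $(\alpha,v)\in\F_p^*\times\F_p$. The files are $n$ \emph{data files} indexed by $\F_p^\tau$, one \emph{referee}, and $C$ \emph{fillers}.

For each data file $f$ and $v\in\F_p$, choose $a(f,v)\in\{0,1\}^{m'}$, and let $\sigma(f,v)=(a(f,v),\mathbf 1-a(f,v))$. This is a set of exactly $m'$ data caches. A \emph{word} is a map $x:\F_p^\tau\to\F_p$, and its load is $\sum_f\sigma(f,x(f))$. Put $\delta=\lfloor m'/(2\log_2(np^2))\rfloor=\Theta(m/\log m)$. We choose the vectors so that
\begin{enumerate}
\item[(P1)] for $v\neq v'$, changing $\sigma(f,v)$ into $\sigma(f,v')$ takes at least $m'/4$ downloads;
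\item[(P2)] distinct words with equal loads differ on more than $\delta$ files.
\end{enumerate}
Independent uniform vectors work. By Hoeffding's inequality, (P1) fails with probability at most $np^2e^{-m'/8}$. For (P2), there are at most $2(np^2)^\delta\leq2^{m'/2+1}$ ways to specify a difference on between $1$ and $\delta$ files, and each preserves the load with probability at most $2^{-m'}$.

\paragraph{The requests.}
The input consists of independent phases. A phase draws a uniformly random polynomial $x^*:\F_p^\tau\to\F_p$ of degree less than $s$ in each variable. Its values at the points $u_1,\dots,u_\kappa$ of the grid $\{0,\dots,s-1\}^\tau$ are independent and uniform. There are $n'=(n-1)/(p-1)$ lines through each point. Put $\theta=\lfloor n'/\delta\rfloor$, so that $n'/2\leq\delta\theta\leq n'$.

The phase has $\kappa$ stages, each consisting of $\theta$ tests. A test in stage $g$ draws a uniform nonzero direction $e\in\F_p^\tau$, sets $f_\alpha=u_g+\alpha e$ for $\alpha\in\F_p^*$, and makes the following requirements.
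\begin{enumerate}
\item Each data or test cache holds an initial segment of the fillers. The space left in the data caches is exactly the load of $x^*$, and the space left in each test cache is one file.
\item Each data file $f$ occupies $\sigma(f,v)$ for some $v$. If $f=f_\alpha$, it also occupies the test cache $(\alpha,v)$ for the same $v$.
\item For some $(v_\alpha)_{\alpha\in\F_p^*}$ with $\sum_\alpha v_\alpha=-x^*(u_g)$, the referee occupies all test caches other than the $(\alpha,v_\alpha)$.
\end{enumerate}
The test repeats the corresponding list of requests $2k$ times.

Suppose that a feasible configuration meets these requirements. The data files need $nm'$ places in the data caches, which is all the space left. So they encode a unique word $x$, and $x$ has the same load as $x^*$. The test caches force $x(f_\alpha)=v_\alpha$. Hence $x$ \emph{passes} the test, meaning that $\sum_\alpha x(f_\alpha)=-x^*(u_g)$.

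\paragraph{The offline cost.}
On any line, $x^*$ has degree at most $p-2$, so its values sum to zero. Thus $x^*$ passes every test. The offline schedule installs $x^*$ and adjusts the fillers with $O(mn)$ downloads, and then makes $O(p)$ downloads per test. Apart from a one-time cost of $k$, it pays $O(mn+p\kappa\theta)$ per phase.

\paragraph{The online cost.}
Fix a deterministic policy, and condition on the earlier phases. To each test, assign the word of the first configuration held during that test that meets the requirements. If there is none, assign the lexicographically first word that has the correct load and passes. In either case the word is determined by the load of $x^*$ and by the values $x^*(u_g)$ and directions used so far.

If some repetition of the list has no miss and no download, its first configuration meets the requirements. So a test with no such configuration costs at least $2k$. Moving between two words of the correct load never takes more than $k$ downloads. Let $Z$ be the sum, over consecutive tests of the phase, of the number of files on which their words differ. By (P1), $m'Z/4$ is at most twice the cost of the policy in the phase.

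Consider a stage $g\geq2$. Let $x^0$ be the word of the preceding test, and let $\phi_g$ be the fraction of lines through $u_g$ on which $x^0$ passes. Summing $-x^0$ over a random line through $u_g$, with $u_g$ omitted, guesses $x^*(u_g)$ correctly with probability $\E\phi_g$. By Fano's inequality,
\[
H\big(x^*(u_g)\mid\text{load of }x^*,\ x^*(u_1),\dots,x^*(u_{g-1})\big)\leq1+(1-\E\phi_g)\log_2p.
\]
The load takes at most $(n+1)^m$ values. By the chain rule, the left sides for $g\geq2$ sum to at least $(\kappa-1)\log_2p-m\log_2(n+1)$. Hence
\begin{equation}\label{eq:fano}
\sum_{g\geq2}\E\phi_g\leq\frac{\kappa+m\log_2(n+1)}{\log_2p}=o(\kappa).
\end{equation}

Let $Z_g$ be the contribution of stage $g$ to $Z$, starting from $x^0$. Let $\gamma$ be the probability that some word of the stage differs from $x^0$ on at least $n'/2$ files. Then $\E Z_g\geq\gamma n'/2\geq\gamma\delta\theta/2$.

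The lines through $u_g$ are disjoint apart from $u_g$. So a word within distance $n'/2$ of $x^0$ fails the next, independently directed, test with probability at least $1/2-\phi_g$. When it fails, the word must change, and by (P2) it changes on more than $\delta$ files. Therefore $\E Z_g\geq\delta\theta\big((1-\gamma)/2-\E\phi_g\big)$. Adding the two bounds gives
\[
2\,\E Z_g\geq\delta\theta\big(1/2-\E\phi_g\big).
\]
By \eqref{eq:fano}, the expected online cost of a phase is $\Omega(m\kappa\delta\theta)$.

Let the number of phases grow. By Yao's principle and $\delta\theta=\Omega(n/p)$, every randomized policy has competitive ratio
\[
\Omega\Big(\frac{m\kappa\delta\theta}{mn+p\kappa\theta}\Big)=\Omega\Big(\min\Big\{\frac\kappa p,\frac{m\delta}p\Big\}\Big)=\Omega\Big(\frac{m^2}{\log^3m}\Big).\qquad\blacksquare
\]

\end{document}
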